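\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb R}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\oS}{\overline{\mathcal S}}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\fL}{\mathfrak L}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[Integro-PDEs with arbitrary L\'evy measures]{Regularity for second order integro-PDEs with arbitrary L\'evy measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

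\begin{document}

\begin{abstract}
We prove interior $C^{1,\alpha}$ estimates for viscosity solutions of Bellman--Isaacs integro-PDEs with a uniformly elliptic second order term, and $C^{2,\alpha}$ estimates when the equation is convex. The only size condition on the L\'evy measures $\nu$ is a uniform bound on $\int\min\{1,|z|^2\}\,d\nu$. In particular we remove the dominating kernel assumed by Mou and Zhang, and the nonlocal term is no longer of lower order. Examples show that the remaining restrictions cannot be dropped.
\end{abstract}

\maketitle

\section{Introduction}

We study the Hamilton--Jacobi--Bellman--Isaacs integro-PDE
\begin{equation}\label{main}
\mathcal I[x,u]:=\sup_{\theta\in\mathcal A}\inf_{\sigma\in\mathcal B}\big\{-\tr a_{\theta\sigma}(x)D^2u(x)-I_{\theta\sigma}[x,u]+b_{\theta\sigma}(x)\cdot Du(x)+c_{\theta\sigma}(x)u(x)+f_{\theta\sigma}(x)\big\}=0
\end{equation}
in a bounded domain $\Omega\subset\R^d$. The index sets are arbitrary, and
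\[
I_{\theta\sigma}[x,u]=\int\big(u(x+z)-u(x)-\chi(z)Du(x)\cdot z\big)\,\nu_{\theta\sigma}(x,dz).
\]
Here $\chi\in C_c^\infty(B_1)$ is fixed, with $0\le\chi\le1$ and $\chi=1$ on $\overline{B_{1/2}}$. The $\nu_{\theta\sigma}(x,\cdot)$ are nonnegative Borel measures on $\R^d\setminus\{0\}$, and we assume that
\begin{equation}\label{size}
a_{\theta\sigma}(x)\ge\lambda I,\qquad 2\tr a_{\theta\sigma}(x)+\int\min\{1,|z|^2\}\,\nu_{\theta\sigma}(x,dz)\le\Lambda
\end{equation}
for some $0<\lambda\le\Lambda$.

The upper bound in \eqref{size} is the one needed for these linear operators to be uniformly bounded on $C^2_b(\R^d)$. It does not make the small jumps negligible. For instance, it allows the whole family $-(-\Delta)^s$, $\frac12\le s<1$, as nonlocal terms. It also allows
\[
-\Delta u(x)+m\sup_{0<|z|\le1/2}\frac{2u(x)-u(x+z)-u(x-z)}{|z|^2}=f(x)
\]
with any $m>0$. The second term here is as strong as the Laplacian at every small scale, and it remains nonlocal after a blow-up.

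There are two reasons to work under \eqref{size}. In the control of jump diffusions, it covers the usual $L^2$ bound on the jump coefficient, while a common dominating measure generally fails to exist once the size of the jumps is controlled. Also, a bound of this form is what appears in the min-max representation of Lipschitz operators with the global comparison property \cite{GS}.

\medskip

The closest earlier work is that of Mou and Zhang \cite{MZ}, which builds on the H\"older estimate of Mou \cite{M1}. They prove $C^{1,\alpha}$ estimates, and $C^{2,\alpha}$ estimates for convex equations, under the condition
\begin{equation}\label{dom}
\nu_{\theta\sigma}(x,dz)\le K_0(z)\,dz,\qquad\int\min\{1,|z|^2\}K_0(z)\,dz<\infty .
\end{equation}
Modasiya and Sen \cite{MS} study boundary regularity under \eqref{dom} and stronger conditions. For L\'evy--It\^o operators, classical solutions were constructed in \cite{M2} when the control set is finite. Recently Chen and Meng \cite{CM} obtained H\"older estimates for linear operators with singular measures by probabilistic methods, assuming
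\begin{equation}\label{ui}
\lim_{r\to0}\ \sup_x\int_{B_r}|z|^2\,\nu(x,dz)=0 .
\end{equation}
Each of these hypotheses makes the nonlocal term vanish at small scales. For purely nonlocal equations, the $C^{1,\alpha}$ and Evans--Krylov theories of \cite{CS1,CS2,CS3,Kr,Se1,Se2,JX} use kernels comparable to that of a fractional Laplacian. We know of no earlier $C^{1,\alpha}$ or $C^{2,\alpha}$ estimate for \eqref{main} under \eqref{size}, even with constant coefficients.

\medskip

Our first result is the gradient estimate. It requires a weak continuity of $(a_{\theta\sigma},\nu_{\theta\sigma})$ in $x$, which is condition (C) of Section \ref{s2}. If the $a_{\theta\sigma}$ are equicontinuous, (C) holds whenever the measures are independent of $x$. It also holds under \eqref{dom}, or under a uniform version of \eqref{ui}, with any dependence on $x$. The precise statements are Theorems \ref{thmC1} and \ref{thmall}.

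\begin{theorem}\label{T1}
Assume \eqref{size} and (C), and let the lower order coefficients be bounded. If $u$ is a viscosity solution of \eqref{main} in $B_2$, then
\[
\|u\|_{C^{1,\alpha}(B_1)}\le C\Big(\|u\|_{L^\infty(\R^d)}+\sup_{\theta,\sigma}\|f_{\theta\sigma}\|_{L^\infty(B_2)}\Big)
\]
for every $\alpha$ below a positive threshold depending only on $d,\lambda,\Lambda$. If $\mathcal B$ is a singleton, this holds for every $\alpha<1$.
\end{theorem}

In \cite{MZ} the rescaled equations converge to a local one, whose regularity is known. We have no such limit. Instead we work in a scale invariant class whose extremal operators involve only the Laplacian and the openings of globally touching paraboloids. The sliding method of Savin \cite{Sav}, in the form given by Imbert and Silvestre \cite{IS}, yields a weak Harnack inequality in this class. (A discrete-time H\"older estimate in a similar spirit is in \cite{ABP}.) We then use approximation as in \cite{CS2}, and a Liouville theorem for increments as in Serra \cite{Se1}.

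\medskip

Our second result concerns convex equations. The precise statement is Theorem \ref{thmC2}, and the Dirichlet problem is solved in Theorem \ref{thmD}.

\begin{theorem}\label{T2}
Let $\mathcal B$ be a singleton and assume \eqref{size}. There is $\bar\alpha=\bar\alpha(d,\lambda,\Lambda)>0$ such that, if $\alpha\le\bar\alpha$ and the coefficients are $\alpha$-H\"older continuous, then every viscosity solution $u\in C^\alpha(\R^d)$ of \eqref{main} in $B_2$ is classical, and
\[
\|u\|_{C^{2,\alpha}(B_1)}\le C\Big(\|u\|_{C^\alpha(\R^d)}+\sup_\theta\|f_\theta\|_{C^\alpha(B_2)}\Big).
\]
\end{theorem}

The nonlocal term cannot be absorbed into the local Schauder estimate as in \cite{MZ,M2}. The arguments of \cite{CS3,Se2} are not available either, since they use a lower bound on the kernels. We prove an Evans--Krylov lemma directly (Lemma \ref{EK}). As in the local theory \cite[Chapter 6]{CC}, second differences are supersolutions. By the pigeonhole principle and the weak Harnack inequality, there is a scale at which $u$ is close to a quadratic polynomial. At that scale we find a point where a flat paraboloid touches the difference. There all second order increments are controlled at once, whatever the measure. The equation at this single point then bounds the oscillation of $D^2u$.

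Section \ref{s7} shows that the restrictions in these theorems are real. Theorem \ref{T1} fails without (C). The exponent $\bar\alpha$ must tend to $0$ as $\Lambda/\lambda\to\infty$, even for $d=1$ and constant coefficients. The global norm $\|u\|_{C^\alpha(\R^d)}$ is needed in Theorem \ref{T2}. Finally, in contrast with \cite{MS}, solutions need not be Lipschitz up to the boundary.

\section{Notation and Preliminaries}\label{s2}

We write $B_r(x)$ for open balls, $B_r=B_r(0)$, and $[\,\cdot\,]_{\alpha;U}$ for the H\"older seminorm on $U$. Matrices carry the operator norm. A constant is \emph{universal} if it depends only on $d,\lambda,\Lambda$. The \emph{uniform exterior ball condition} means that each point of $\partial\Omega$ lies on the boundary of a ball of a fixed radius contained in $\Omega^c$.

Let $\cX$ be the space of continuous functions $\psi$ on $\R^d$ such that
\[
\|\psi\|_*:=\sup_{z\neq0}\frac{|\psi(z)|}{|z|^2}<\infty,\qquad \psi(z)=\tfrac12Xz\cdot z+o(|z|^2)\quad\text{as }z\to0,
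\]
for some symmetric matrix $X=:D^2\psi(0)$. Let $\cX_0$ consist of those $\psi\in\cX$ which are $o(|z|^2)$ at infinity. The span of $C_c^\infty(\R^d\setminus\{0\})$ and the functions $\chi(z)Xz\cdot z$ is dense in $\cX_0$. We define two functions of $z$ by
\[
\delta u(x)(z)=u(x+z)-u(x)-Du(x)\cdot z,\qquad \hat\delta u(x)(z)=u(x+z)-u(x)-\chi(z)Du(x)\cdot z .
\]
Let $\cT$ be the set of $\varphi\in C^2(\R^d)$ with bounded, uniformly continuous Hessian. For $\varphi\in\cT$, the map $x\mapsto\delta\varphi(x)$ is continuous into $\cX$.

For a pair $L=(a,\nu)$ we put
\[
\la L,\psi\ra=\tr aD^2\psi(0)+\int\psi\,d\nu .
\]
With $L_{\theta\sigma}(x)=(a_{\theta\sigma}(x),\nu_{\theta\sigma}(x,\cdot))$, the first two terms in \eqref{main} equal $-\la L_{\theta\sigma}(x),\hat\delta u(x)\ra$. Define
\[
\fL=\Big\{(a,\nu):\ a\ge\lambda I,\ \ 2\tr a+\int|z|^2d\nu\le\Lambda\Big\}.
\]
This class is scale invariant: for $L\in\fL$ and $r>0$, the formula $\la L^r,\psi\ra=\la L,r^2\psi(\cdot/r)\ra$ defines $L^r\in\fL$. The extremal operators are
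\[
\cM^\pm(\psi)=\lambda\tr D^2\psi(0)\pm\Lambda\|\psi^\pm\|_*,\qquad \cM^\pm\varphi(x)=\cM^\pm(\delta\varphi(x)).
\]
They are monotone and Lipschitz on $\cX$. Since $-2\|\psi^-\|_*I\le D^2\psi(0)\le2\|\psi^+\|_*I$ and $a-\lambda I\ge0$, we have
\begin{equation}\label{ext}
\cM^-(\psi)\le\la L,\psi\ra\le\cM^+(\psi),\qquad|\la L,\psi\ra|\le\Lambda\|\psi\|_*\qquad(L\in\fL).
\end{equation}

We measure the dependence on $x$ by
\[
\omega(r)=\sup|\la L_{\theta\sigma}(x),\psi\ra-\la L_{\theta\sigma}(y),\psi\ra|.
\]
The supremum is over all $\theta,\sigma$, all $x,y\in\Omega$ with $|x-y|\le r$, and all $\psi\in\cX\cap C_c^3(B_r)$ with $\|D^3\psi\|_\infty\le1/r$. Such $\psi$ satisfy $|D^2\psi|\le1$. Our assumptions, uniform in the indices, are:
\begin{itemize}
\item[(A)] $|b_{\theta\sigma}|,|c_{\theta\sigma}|\le C_0$, and $f_{\theta\sigma}$ is bounded;
\item[(B)] \eqref{size} holds;
\item[(C)] $\omega(r)\le\epsilon_0$ for $r\le r_0$, where $r_0>0$ and $\epsilon_0$ is a small constant given in Theorem \ref{thmC1}.
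\end{itemize}
When $\mathcal B$ is a singleton we omit $\sigma$. For $0<\alpha\le\gamma<1$ we then also use:
\begin{itemize}
\item[(A$'$)] $\|b_\theta\|_{C^\alpha(\Omega)},\|c_\theta\|_{C^\alpha(\Omega)}\le H$, and $f_\theta$ is bounded in $C^\alpha(\Omega)$;
\item[(C$'$)] for $x,y\in\Omega$ and $0<\rho\le1$,
\begin{align}
|\la L_\theta(x),\psi\ra-\la L_\theta(y),\psi\ra|&\le H|x-y|^\alpha\|\psi\|_{C^2(\R^d)}&&\text{if }\psi(0)=0,\ D\psi(0)=0,\label{H1}\\
|\la L_\theta(x),\psi\ra-\la L_\theta(y),\psi\ra|&\le H\rho^{-2}|x-y|^\alpha\|\psi\|_{C^\gamma(\R^d)}&&\text{if }\psi=0\text{ in }B_\rho.\label{H2}
\end{align}
\end{itemize}
Theorem \ref{T2} is the case $\gamma=\alpha$.

\begin{remark}\label{rem}
(i) Under \eqref{dom}, $\omega(r)$ is at most a multiple of the modulus of continuity of the $a_{\theta\sigma}$ plus $\int_{B_r}|z|^2K_0$. Replacing $\chi$ by $1_{B_1}$ only changes $b_{\theta\sigma}$ by a bounded term. So the hypotheses of the $C^{1,\alpha}$ theorem in \cite{MZ} imply ours.

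(ii) Condition (C$'$) holds with $\gamma=\alpha$ if the $a_\theta$ are bounded in $C^\alpha$ and
\[
\int\min\{1,|z|^2\}\,|\nu_\theta(x,\cdot)-\nu_\theta(y,\cdot)|(dz)\le C|x-y|^\alpha .
\]
This is how we read the H\"older condition on the kernels in \cite{MZ}. H\"older continuity of the total mass alone would not suffice, because mass could move between two distant regions at a non-H\"older rate.

(iii) Let $\nu_\theta(x,\cdot)$ be the image of a measure $m$ under a map $j_\theta(x,\cdot)$, where $x\mapsto j_\theta(x,\cdot)\in L^2(m)$ is bounded and Lipschitz uniformly in $\theta$. Let the $a_\theta$ be bounded in $C^\alpha$. Then (C) holds, and so does (C$'$) with $\gamma=\alpha$. Indeed, for two values $j,j'$ of the jump, integrate
\[
|\psi(j)-\psi(j')|\le\|D^2\psi\|_\infty(|j|+|j'|)|j-j'|
\]
to get \eqref{H1}, which implies (C). To get \eqref{H2}, apply H\"older's inequality to the bound $[\psi]_\gamma|j-j'|^\gamma1_{\{|j|+|j'|\ge\rho\}}$.

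(iv) If (B) holds and \eqref{H1} holds with an exponent $\beta\le1$, then (C$'$) holds with $\alpha=\beta\gamma/2$. To see this for $|x-y|\le1$, mollify $\psi$ at the scale $\frac\rho2|x-y|^{\beta/2}$.
\end{remark}

\begin{definition}
A function $u\in C_b(\R^d)$ is a \emph{viscosity solution} of \eqref{main} if the following holds. Let $x\in\Omega$, and let $\varphi\in C_b(\R^d)$ be $C^2$ near $x$ with $\varphi(x)=u(x)$. Then $\mathcal I[x,\varphi]\le0$ if $\varphi\ge u$ in $\R^d$, and $\mathcal I[x,\varphi]\ge0$ if $\varphi\le u$ in $\R^d$.
\end{definition}

This is equivalent to the definition in \cite{MZ}, since $\varphi$ can be uniformly approximated by smooth functions away from $x$.

\begin{definition}
Let $U$ be open, $b,K\ge0$ and $u\in C(\R^d)$. We write $u\in\oS(b,K;U)$ if
\[
\cM^-\varphi(x)\le b|D\varphi(x)|+K
\]
whenever $\varphi\in\cT$ and $u-\varphi$ attains its minimum over $\R^d$ at $x\in U$. We write $u\in\cS(b,K;U)$ if both $u$ and $-u$ are in $\oS(b,K;U)$.

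Let $F(x,\psi)=\sup_\theta\inf_\sigma\{-\la L_{\theta\sigma}(x),\psi\ra\}$ with all $L_{\theta\sigma}(x)\in\fL$. We say that $|F(x,\delta u)|\le b|Du|+K$ in $U$ if, for every $\varphi\in\cT$,
\[
\pm F(x,\delta\varphi(x))\le b|D\varphi(x)|+K
\]
whenever $\pm(u-\varphi)$ attains its maximum over $\R^d$ at $x\in U$. By \eqref{ext}, this implies $u\in\cS(b,K;U)$.
\end{definition}

Let $L^0_{\theta\sigma}(x)\in\fL$ be obtained from $L_{\theta\sigma}(x)$ by restricting the measure to $B_{1/2}$.

\begin{lemma}\label{red}
Assume (A)(B), and let $F$ be formed with the $L^0_{\theta\sigma}(x)$. A viscosity solution of \eqref{main} satisfies $|F(x,\delta u)|\le C_1|Du|+K$ in $\Omega$, where $C_1=C_0+4\Lambda$ and $K=(C_0+8\Lambda)\|u\|_\infty+\sup\|f_{\theta\sigma}\|_\infty$.
\end{lemma}

\begin{proof}
Let $\varphi\in\cT$, $\varphi\ge u$ and $\varphi(x)=u(x)$. Put $\zeta=\chi(2(\cdot-x))$ and use the test function $\tilde\varphi=\zeta\varphi+(1-\zeta)u$. It lies between $u$ and $\varphi$, and it equals $u$ outside $B_{1/2}(x)$. Since $\nu_{\theta\sigma}(x,B_{1/2}^c)\le4\Lambda$,
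\[
\la L_{\theta\sigma}(x),\hat\delta\tilde\varphi(x)\ra\le\la L^0_{\theta\sigma}(x),\delta\varphi(x)\ra+4\Lambda(2\|u\|_\infty+|D\varphi(x)|).
\]
This gives one inequality, and the other is symmetric.
\end{proof}

\begin{lemma}\label{prop}
\begin{itemize}
\item[(a)] If $u\in\oS(b,K;U)$ and $r,t>0$, then $u(x_0+r\,\cdot)/t\in\oS(rb,r^2K/t;(U-x_0)/r)$.
\item[(b)] If $u\in\cT$ and for each $x\in U$ some $L\in\fL$ has $\la L,\delta u(x)\ra\le K$, then $u\in\oS(0,K;U)$.
\item[(c)] If $u\in\oS(b,K;U)$ and $u\ge t$ in $V\setminus U$, then $\min\{u,t\}\in\oS(b,K;V)$.
\item[(d)] Let $u\in\oS(b,K;B_2)$, and let $\tilde u$ be continuous with $\tilde u=u$ in $B_3$ and $|\tilde u-u|\le\eta|x|^2$ in $\R^d$. Then $\tilde u\in\oS(b,K+C\eta;B_2)$ with $C$ universal.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) is immediate, and (b) follows from \eqref{ext}. In (c), consider a contact point $x\in V$. If $u(x)<t$, then $x\in U$ and $\varphi$ touches $u$ there. Otherwise $\varphi$ has a maximum at $x$, so $\cM^-\varphi(x)\le0$. For (d), fix $\xi\in\cT$ with $\xi\ge0$, $\xi=0$ in $B_2$ and $\xi=|x|^2$ outside $B_3$. If $\varphi$ touches $\tilde u$ from below at a point of $B_2$, then $\varphi-\eta\xi$ touches $u$ from below at the same point.
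\end{proof}

We will use the following standard form of the Alexandrov--Jensen argument; see \cite[Appendix]{CIL} and \cite{Sav}. It follows from the area formula, because $Dv$ exists and is Lipschitz on $\Gamma$.

\begin{lemma}\label{contact}
Let $v$ be semiconcave on $\R^d$ and let $P$ be a closed ball. Suppose that for each $p\in P$ the function $v(x)-p\cdot x$ attains its minimum over $\R^d$, and that the set $\Gamma$ of all these minimum points is bounded. Then at almost every point of $\Gamma$, $v$ has a second order expansion with $D^2v\ge0$, and $|P|\le\int_\Gamma\det D^2v$.
\end{lemma}

\section{$C^\alpha$ Regularity}

Our barrier is the Gaussian $G(x)=e^{-k|x|^2/2}$. The inequality $e^s\ge1+s$ gives $\delta G(x)(z)\ge-\frac k2G(x)|z|^2$ for all $z$. Hence
\begin{equation}\label{gauss}
\cM^-G(x)\ge kG(x)\big(\lambda k|x|^2-\lambda d-\Lambda/2\big),\qquad|DG(x)|=k|x|G(x).
\end{equation}

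\begin{lemma}\label{meas}
There are universal $M>1$ and $\mu\in(0,1)$ such that, if $u\in\oS(1,1;B_2)$, $u\ge0$ in $\R^d$ and $\inf_{B_1}u\le1$, then $|\{u\le M\}\cap B_1|\ge\mu|B_1|$.
\end{lemma}

\begin{proof}
By \eqref{gauss} we can fix $k$, and then $M_1\ge1$, so that $\varphi=M_1(G-e^{-2k})$ satisfies $\cM^-\varphi>|D\varphi|+1$ in $B_2\setminus B_{1/4}$ and $\varphi\ge2$ in $B_1$. Note that $\varphi\le M_1$, and that $\varphi\le0$ outside $B_2$. If $u>M_1$ on $\overline{B_{1/4}}$, then $u-\varphi$ has a negative global minimum at a point of $B_2\setminus B_{1/4}$, which is impossible. Thus $u\le M_1$ somewhere in $\overline{B_{1/4}}$.

Let $u_t(x)=\min_y\{u(y)+|x-y|^2/2t\}$. This function is semiconcave, $0\le u_t\le u$, and $u_t\uparrow u$ as $t\downarrow0$. For small $t$ the minimizer lies in $B_2$ when $x\in B_1$. Translating test functions, we get $u_t\in\oS(1,1;B_1)$.

Put $\kappa=20M_1$ and $M=\kappa/8$. For $|y|\le1/8$, the minimum of $u_t+\frac\kappa2|\cdot-y|^2$ is at most $M_1+\frac\kappa2(\frac38)^2<M$. So every minimum point $x$ satisfies $|x-y|<1/2$ and $u_t(x)\le M$. Let $\Gamma\subset B_1$ be the set of all such points.

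Suppose that $u_t$ has a second order expansion at $x\in\Gamma$, with Hessian $X$. Then $X+\kappa I\ge0$, $|Du_t(x)|\le\kappa/2$, and $\delta u_t(x)(z)\ge-\frac\kappa2|z|^2$ for all $z$. Hence, for small $s>0$, the function
\[
\varphi(x+z)=u_t(x)+Du_t(x)\cdot z-\kappa|z|^2+\tfrac12\chi(z/s)(X+\kappa I)z\cdot z
\]
touches $u_t$ from below at $x$. It has $\|(\delta\varphi(x))^-\|_*\le\kappa$, so
\[
\lambda\tr(X-\kappa I)-\Lambda\kappa\le\kappa/2+1 .
\]
Thus $\det(X+\kappa I)\le C$. Lemma \ref{contact}, applied to $u_t+\frac\kappa2|x|^2$ with $P=\overline{B_{\kappa/8}}$, gives $|\{u_t\le M\}\cap B_1|\ge|\Gamma|\ge\mu|B_1|$. Now let $t\downarrow0$.
\end{proof}

\begin{lemma}[Weak Harnack inequality]\label{WH}
There are universal $C,p>0$ with the following property. If $u\in\oS(1,K;B_2)$, $u\ge0$ in $B_3$ and $u\ge-\eta|x|^2$ in $\R^d$, then
\[
|\{u>t\}\cap B_1|\le Ct^{-p}\Big(\inf_{B_1}u+K+\eta\Big)^p\qquad\text{for all }t>0 .
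\]
\end{lemma}

\begin{proof}
Replace $u$ by $u^+$ using Lemma \ref{prop}(d), and divide by a constant. We may then assume that $u$ is as in Lemma \ref{meas}. Let $E_j=\{u>M^j\}\cap B_1$.

We use the ink-spots lemma \cite[Lemma 2.1]{IS}. It states that if $E\subset E'\subset B_1$ are open, $|E|\le(1-\mu)|B_1|$, and every ball $B\subset B_1$ with $|E\cap B|>(1-\mu)|B|$ lies in $E'$, then $|E|\le(1-c(d)\mu)|E'|$. For $E=E_{j+1}$, $E'=E_j$ and $j\ge0$, both hypotheses follow from Lemma \ref{meas}, applied to $u$ and to $u(x_0+r\,\cdot)/M^j$. Hence $|E_j|\le(1-c\mu)^j|B_1|$, which proves the claim.
\end{proof}

The next lemma treats interior and boundary points together.

\begin{lemma}\label{hol}
There is a universal $\gamma_0\in(0,1/2]$ with the following property. Let $u\in\cS(b,K;U)$ be bounded, and let $0<\gamma\le\gamma_0$, $x_0\in\R^d$ and $r_1>0$. Suppose that for each $r\le r_1$, either $B_r(x_0)\subset U$, or
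\[
|B_{2r}(x_0)\setminus U|\ge4^{-d}|B_{2r}|\quad\text{and}\quad\osc_{B_{6r}(x_0)\setminus U}u\le Kr^\gamma .
\]
Then $|u(x)-u(x_0)|\le C(\|u\|_\infty+K)|x-x_0|^\gamma$ for all $x$, where $C=C(d,\lambda,\Lambda,b,r_1)$.
\end{lemma}

\begin{proof}
By Lemma \ref{WH} there is a universal $c_0\in(0,1)$ such that, in the setting of that lemma,
\[
|\{u>1/8\}\cap B_1|\ge4^{-d}|B_1|\quad\text{implies}\quad\inf_{B_1}u+K+\eta\ge c_0 .
\]
Choose $\gamma_0$ so that $12^{-\gamma_0}\ge1-c_0/2$ and $(4|x|)^{\gamma_0}-1\le\frac{c_0}4|x|^2$ for $|x|\ge3$. Take $x_0=0$, $N=2\|u\|_\infty+4K/c_0$ and $\rho_k=12^{-k}\min\{1,r_1,1/b\}$. It suffices to construct nested intervals $J_k$, $k\in\mathbb Z$, of length $N12^{-k\gamma}$, such that $u(B_{3\rho_k})\subset J_k$. For $k\le0$ we center them at $0$.

Given the intervals up to $J_k$ with $k\ge0$, set
\[
w(x)=\frac{u(\rho_kx)-\min J_k}{N12^{-k\gamma}},\qquad U'=U/\rho_k .
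\]
Then $w\in\cS(1,c_0/4;U')$ and $0\le w\le1$ in $B_3$. For $|x|\ge3$, the earlier intervals give $1-(4|x|)^\gamma\le w\le(4|x|)^\gamma$. So both $w$ and $1-w$ are at least $-\frac{c_0}4|x|^2$, and we are free to replace $w$ by $1-w$. Apply the hypothesis with $r=\rho_k/2$.

In the first case $B_{1/2}\subset U'$. We may assume that $w\ge1/2$ on at least half of $B_{1/4}$, and we apply Lemma \ref{WH} to $w(\cdot/4)$.

In the second case $|B_1\setminus U'|\ge4^{-d}|B_1|$ and $\osc_{B_3\setminus U'}w\le1/4$. We may assume that $w\ge1/4$ on $B_3\setminus U'$. By Lemma \ref{prop}(c), we can apply Lemma \ref{WH} to $\min\{w,1/4\}$.

In both cases $w\ge c_0/2\ge1-12^{-\gamma}$ in $B_{1/4}$. This provides $J_{k+1}$.
\end{proof}

\begin{corollary}\label{corH}
\begin{itemize}
\item[(a)] If $u\in\cS(1,1;B_2)$ and $|u|\le1+|x|^2$ in $\R^d$, then $\|u\|_{C^{\gamma_0}(B_1)}\le C$ with $C$ universal.
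\item[(b)] Assume (A)(B) and the uniform exterior ball condition. Let $\gamma\le\gamma_0$, and let $u$ be a viscosity solution of \eqref{main} which equals $g\in C^\gamma(\R^d)$ outside $\Omega$. Then
\[
\|u\|_{C^\gamma(\R^d)}\le C(d,\lambda,\Lambda,C_0,\Omega)\big(\|u\|_\infty+\|g\|_{C^\gamma(\R^d)}+\sup\|f_{\theta\sigma}\|_\infty\big).
\]
\end{itemize}
\end{corollary}

\begin{proof}
For (a), truncate $u$ at $\pm10$ using Lemma \ref{prop}(d), and apply Lemma \ref{hol} with $r_1=1$. For (b), note that if $r$ is at most the exterior radius and $B_r(x_0)\not\subset\Omega$, then $B_{2r}(x_0)\setminus\Omega$ contains a ball of radius $r/2$. So Lemmas \ref{red} and \ref{hol} apply at every $x_0\in\R^d$.
\end{proof}

\section{Compactness Lemma}

Fix $\alpha\in(0,1)$ and $A\ge1$. Let $F(x,\psi)=\sup_\theta\inf_\sigma\{-\la L_{\theta\sigma}(x),\psi\ra\}$, where $L_{\theta\sigma}(x)\in\fL$ for $x\in B_{1/\epsilon}$, and let $u\in C(\R^d)$. We call $(F,u)$ \emph{$\epsilon$-admissible} if
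\begin{itemize}
\item the modulus $\omega$ of this family satisfies $\omega(r)\le\epsilon$ for $r\le1/\epsilon$;
\item $|u(x)|\le A(1+|x|)^{1+\alpha}$ in $\R^d$;
\item $|F(x,\delta u)|\le\epsilon|Du|+\epsilon$ in $B_{1/\epsilon}$.
\end{itemize}

\begin{lemma}\label{comp}
Let $(F_k,u_k)$ be $1/k$-admissible. Along a subsequence, $u_k$ converges locally uniformly to a function $u$ with the following properties.
\begin{itemize}
\item[(a)] $[u]_{\gamma_0;B_R}\le CR^{1+\alpha-\gamma_0}$ for $R\ge1$.
\item[(b)] Let $\psi\in\cX_0$ and $\bar x,p\in\R^d$. If $u(\bar x+z)\le u(\bar x)+p\cdot z+\psi(z)$ for all $z$, then $\limsup_kF_k(0,\psi)\le0$. If the reverse inequality holds for all $z$, then $\liminf_kF_k(0,\psi)\ge0$.
\item[(c)] $u-u(\cdot+h)\in\cS(0,0;\R^d)$ for every $h\in\R^d$.
\end{itemize}
\end{lemma}

\begin{proof}
For fixed $R\ge1$ and large $k$, Corollary \ref{corH}(a) applies to $u_k(R\,\cdot)/(2AR^{1+\alpha})$. This gives the convergence and (a).

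(b) Given $s>0$, choose $\psi_1\in\cX\cap C_c^\infty(\R^d)$ with $\|\psi-\psi_1\|_*\le s$, and put
\[
\varphi(\bar x+z)=p\cdot z+\psi_1(z)+2s|z|^2 .
\]
Then $(u-\varphi)(\bar x+z)\le(u-\varphi)(\bar x)-s|z|^2$. The $u_k$ have uniformly subquadratic growth, so $u_k-\varphi$ attains its global maximum at points $x_k\to\bar x$. Hence $F_k(x_k,\delta\varphi(x_k))\le o(1)$. Moreover $\|\delta\varphi(x_k)-\psi_1\|_*\le2s+o(1)$. The bound on $\omega$ gives $F_k(x_k,\psi_1)-F_k(0,\psi_1)\to0$. By \eqref{ext}, $\limsup F_k(0,\psi)\le3\Lambda s$, and we let $s\to0$. The second statement is symmetric.

(c) For $0<t\le1$ let
\[
u^t(x)=\max_y\Big\{u(y)-\frac{|x-y|^2}{2t}\Big\},\qquad u_t(x)=\min_y\Big\{u(y)+\frac{|x-y|^2}{2t}\Big\}.
\]
These functions are bounded by $C(1+|x|)^{1+\alpha}$ uniformly in $t$, and they converge to $u$ locally uniformly. The function $w^t=u^t-u_t(\cdot+h)$ is semiconvex.

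For almost every $x$, both $\psi=\delta u^t(x)$ and $\psi'=\delta u_t(x+h)$ belong to $\cX_0$. If $\bar x$ realizes the maximum defining $u^t(x)$, then $u(\bar x+z)-u(\bar x)\le u^t(x+z)-u^t(x)$. So the first statement of (b) applies to $\psi$. In the same way the second applies to $\psi'$. By \eqref{ext},
\begin{equation}\label{ae}
0\le\liminf_k\big(F_k(0,\psi')-F_k(0,\psi)\big)\le\cM^+(\psi-\psi')=\cM^+(\delta w^t(x)).
\end{equation}

Now let $w=u-u(\cdot+h)$. Suppose that $\varphi\in\cT$ and that $w-\varphi$ has a global maximum at $x_0$. Fix $s>0$. The function $w^t-\varphi-s|x-x_0|^2$ has global maximum points $x_t\to x_0$ as $t\to0$. Apply Lemma \ref{contact}, with $P=\overline{B_r}$, to
\[
v=\varphi+s|x-x_0|^2+s|x-x_t|^2-w^t .
\]
Since $v\ge v(x_t)+s|x-x_t|^2$, the contact set lies in $\overline{B_{r/s}(x_t)}$. It has positive measure, so it contains a point $x$ at which \eqref{ae} holds. At that point $\delta w^t(x)\le\delta\varphi(x)+2s|z|^2$, and hence $\cM^+\varphi(x)\ge-Cs$. Letting $r$, $t$ and $s$ tend to $0$ in this order, we obtain $\cM^+\varphi(x_0)\ge0$. Thus $-w\in\oS(0,0;\R^d)$. Replacing $h$ by $-h$ and translating gives the same for $w$.
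\end{proof}

\section{$C^{1,\alpha}$ Regularity}

\begin{lemma}\label{liou}
If $\alpha<\gamma_0$, the function $u$ in Lemma \ref{comp} is affine.
\end{lemma}

\begin{proof}
We iterate as in \cite[Section 5.3]{CC}. Fix $\gamma\in(\alpha,\gamma_0]$ with $1/\gamma\notin\mathbb N$, and let $v_h=u(\cdot+h)-u$. For $s\in[0,1]$ consider the statement
\[
(P_s)\qquad|v_h(x)|\le C|h|^sR^{1+\alpha-s}\quad\text{for all }R\ge1\text{ and }x,h\in B_R .
\]
The growth bound gives $(P_0)$. If $(P_s)$ holds, then Lemma \ref{comp}(c) and Corollary \ref{corH}(a), after rescaling, give
\begin{equation}\label{inc}
[v_h]_{\gamma;B_{2R}}\le C|h|^sR^{1+\alpha-s-\gamma}\qquad(h\in B_R,\ R\ge1).
\end{equation}
We have $v_{2h}(x)-2v_h(x)=v_h(x+h)-v_h(x)$. Choosing $n$ with $R\le2^n|h|<2R$ and summing, we find for $x\in B_R$ that
\[
|v_h(x)|\le2^{-n}|v_{2^nh}(x)|+C\sum_{j<n}2^{-j}(2^j|h|)^{s+\gamma}R^{1+\alpha-s-\gamma}.
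\]
The first term is at most $C|h|R^\alpha$. This proves $(P_{s+\gamma})$ if $s+\gamma<1$, and $(P_1)$ if $s+\gamma>1$. So $(P_1)$ holds after finitely many steps. Letting $R\to\infty$ in \eqref{inc} with $s=1$ shows that each $v_h$ is constant. Hence $u$ is affine.
\end{proof}

\begin{theorem}\label{thmC1}
Let $0<\alpha<\gamma_0$. There is $\epsilon_0=\epsilon_0(\alpha,d,\lambda,\Lambda)>0$ such that, under (A)(B)(C), every viscosity solution of \eqref{main} satisfies
\[
\|u\|_{C^{1,\alpha}(\Omega')}\le C\Big(\|u\|_{L^\infty(\R^d)}+\sup_{\theta,\sigma}\|f_{\theta\sigma}\|_{L^\infty(\Omega)}\Big)\qquad\text{for }\Omega'\Subset\Omega .
\]
The constant $C$ depends only on $\alpha,d,\lambda,\Lambda,C_0,r_0$ and $\dist(\Omega',\Omega^c)$.
\end{theorem}

\begin{proof}
Let $A=A(\alpha)$ be the constant that appears below. Arguing by contradiction with Lemmas \ref{comp} and \ref{liou}, we find $\epsilon_0>0$ such that
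\begin{equation}\label{flat}
\text{if $(F,w)$ is $\epsilon_0$-admissible, then }\|w-\ell\|_{L^\infty(B_{1/2})}\le\tfrac14\text{ for some affine }\ell .
\end{equation}
Let $F,C_1,K$ be as in Lemma \ref{red}, and let $x_0\in\Omega'$. Let $\rho_0\le\epsilon_0\min\{r_0,\frac12,\dist(\Omega',\Omega^c)\}$ be small. Put $\rho_j=2^{-j}\rho_0$ and $N=\rho_0^{-2}(\|u\|_\infty+K)$, which we may assume positive. We construct affine functions $\ell_j$, $j\in\mathbb Z$, such that
\begin{equation}\label{iter}
\|u-\ell_j\|_{L^\infty(B_{\rho_j}(x_0))}\le N\rho_j^{1+\alpha}.
\end{equation}
For $j\le0$ take $\ell_j=0$. Suppose that \eqref{iter} holds for $j\le k$, where $k\ge0$. For these $j$,
\[
|\ell_j(x_0)-\ell_{j-1}(x_0)|\le5N\rho_j^{1+\alpha},\qquad|D\ell_j-D\ell_{j-1}|\le5N\rho_j^\alpha .
\]
Summing, we see that $|D\ell_k|\le AN$, and that
\[
w(x)=\frac{(u-\ell_k)(x_0+\rho_kx)}{N\rho_k^{1+\alpha}}
\]
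satisfies $|w|\le A(1+|x|)^{1+\alpha}$ in $\R^d$. Here $A$ depends only on $\alpha$.

Let $\tilde F$ be formed with the operators $(L^0_{\theta\sigma}(x_0+\rho_kx))^{\rho_k}\in\fL$. For $r\le1/\epsilon_0$, their modulus at $r$ is at most $\omega(\rho_kr)\le\epsilon_0$. Subtracting an affine function does not change $\delta u$, so
\[
|\tilde F(x,\delta w)|\le C_1\rho_k|Dw|+\rho_k^{1-\alpha}(C_1A+1)\qquad\text{in }B_{1/\epsilon_0}.
\]
If $\rho_0$ is small enough, $(\tilde F,w)$ is therefore $\epsilon_0$-admissible. Since $\frac14\le2^{-1-\alpha}$, \eqref{flat} gives \eqref{iter} for $j=k+1$.

The $\ell_j$ converge to an affine function $\ell$ with $|D\ell|\le AN$ and $|u(x)-\ell(x)|\le CN|x-x_0|^{1+\alpha}$. This holds at every $x_0\in\Omega'$, and the estimate follows.
\end{proof}

\section{$C^{2,\alpha}$ Regularity}

In this section $\mathcal B$ is a singleton, so the equation is
\begin{equation}\label{bell}
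\sup_{\theta\in\mathcal A}\big\{-\la L_\theta(x),\hat\delta u(x)\ra+b_\theta(x)\cdot Du(x)+c_\theta(x)u(x)+f_\theta(x)\big\}=0\quad\text{in }\Omega .
\end{equation}
We first prove an a priori estimate, then construct classical solutions, and finally identify them with the viscosity solutions. The key step is the following lemma.

\begin{lemma}\label{EK}
Let $\epsilon\in(0,1)$. There are $\alpha_1\in(0,1/2]$ and $R_*>1$, depending only on $\epsilon,d,\lambda,\Lambda$, such that for each $\alpha\in(0,\alpha_1]$ there is $\eta>0$ with the following property. Let $v\in\cT$ and $[D^2v]_{\alpha;\R^d}\le1$. Suppose that for every $x\in B_{R_*}$ there is $L_x\in\fL$ with
\begin{equation}\label{opt}
\la L_x,\delta v(y)-\delta v(x)\ra\le\eta\qquad\text{for all }y\in B_{R_*}.
\end{equation}
Then $|D^2v(y)-D^2v(0)|\le\epsilon$ for $|y|\le1$.
\end{lemma}

\begin{proof}
We will choose $S\ge2$ large, then $\tau\in(0,1)$ small, and then an integer $T\ge3$ large. None of these will depend on $\alpha$. Put $R_*=ST^T$, and fix $\alpha_1$ so that $R_*^{\alpha_1}\le2$. Given $\alpha\le\alpha_1$, choose $h\in(0,1)$ and then $\eta\le\tau$ so that
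\[
2h^\alpha+2\eta R_*^2h^{-2}\le1/T .
\]
Subtracting a quadratic polynomial does not affect \eqref{opt}, so we assume that $D^2v(0)=0$. Then $|D^2v(x)|\le|x|^\alpha$, and in particular $|D^2v|\le2$ in $B_{R_*}$.

\emph{Step 1: a good scale.} Let $E$ be a $\tau$-net in the unit sphere, with $n$ points. For $e\in E$ and $R\le R_*$ put $m_e(R)=\inf_{B_R}v_{ee}$. This quantity lies in $[-2,0]$ and is nonincreasing in $R$. By the pigeonhole principle there is $R=ST^j$, with $0\le j<T$, such that
\[
m_e(R)-m_e(TR)\le2n/T\qquad\text{for all }e\in E .
\]
For $e\in E$ define
\[
q(x)=\frac{v(Rx+he)+v(Rx-he)-2v(Rx)}{h^2}+h^\alpha-m_e(TR).
\]
The difference quotient is within $h^\alpha$ of $v_{ee}(Rx)$, so
\[
v_{ee}(Rx)-m_e(TR)\le q(x)\le v_{ee}(Rx)-m_e(TR)+2h^\alpha .
\]
Hence $q\ge0$ in $B_T$ and $\inf_{B_1}q\le2n/T+2h^\alpha$. For $|x|\ge T$ we have $q(x)\ge-2|x|^\alpha\ge-2|x|^2/T$.

For $x\in B_2$, use \eqref{opt} at the point $Rx$ with $y=Rx\pm he$. This gives $\la(L_{Rx})^R,\delta q(x)\ra\le2\eta R^2h^{-2}$. By Lemmas \ref{prop}(b) and \ref{WH},
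\[
|\{q>\tau\}\cap B_1|\le C\Big(\frac{2n+3}{\tau T}\Big)^p\le\frac\tau n|B_1|
\]
if $T$ is large in terms of $\tau$. Therefore the set
\[
\mathcal G=\{x\in B_R:\ v_{ee}(x)\le m_e(TR)+\tau\text{ for all }e\in E\}
\]
has measure at least $(1-\tau)|B_R|$.

\emph{Step 2: a good point.} Let $X$ be the value of $D^2v$ at some point of $\mathcal G$, and let $w=v-\frac12Xx\cdot x$. In $B_R$ we have $|D^2w|\le4$. For $e\in E$ we have $w_{ee}\ge-\tau$ in $B_R$, and $|w_{ee}|\le\tau$ in $\mathcal G$. Since $E$ is a $\tau$-net,
\begin{equation}\label{low}
D^2w\ge-9\tau I\ \text{ in }B_R,\qquad|D^2w|\le9\tau\ \text{ in }\mathcal G .
\end{equation}
So the mean of $|D^2w|^{2d}$ over $B_R$ is at most $C\tau$. By the Morrey and Poincar\'e inequalities, there is an affine function $\ell$ with
\[
|w-\ell|\le C_2\tau^{1/(2d)}R^2\quad\text{in }B_R,\qquad C_2=C_2(d).
\]
Put $\kappa=3C_2\tau^{1/(2d)}S^2$, and let $x_0$ maximize $w-\ell-\kappa|x|^2$ over $\overline{B_R}$. Comparing with the value at $0$, we get $|x_0|<R/S\le R/2$. Consequently
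\begin{equation}\label{up}
\delta w(x_0)(z)\le\kappa|z|^2\quad\text{for }|z|\le R/2,\qquad\Delta w(x_0)\le2d\kappa .
\end{equation}

\emph{Step 3: the equation at $x_0$.} Let $|y|<1\le R/S$, and put
\[
\psi=\delta v(y)-\delta v(x_0)=\delta w(y)-\delta w(x_0).
\]
For $|z|\le R/2$, \eqref{low} and \eqref{up} give $\psi(z)\ge-(5\tau+\kappa)|z|^2$. To handle larger $z$, note that the gradient of $x\mapsto\delta v(x)(z)$ is $Dv(x+z)-Dv(x)-D^2v(x)z$, whose norm is at most $|z|^{1+\alpha}$. So for $|z|\ge R/2$,
\[
|\psi(z)|\le\frac{2R}S|z|^{1+\alpha}\le\frac{4R^\alpha}S|z|^2\le\frac8S|z|^2 .
\]
Now \eqref{opt} at $x_0$ and \eqref{ext} yield
\[
\lambda\big(\Delta w(y)-\Delta w(x_0)\big)\le\eta+\Lambda(5\tau+\kappa+8/S).
\]
Together with \eqref{up} and the lower bound in \eqref{low}, this gives $|D^2w(y)|\le C(\tau+\kappa+1/S)$ with $C$ universal. The right side is at most $\epsilon/2$ if $S$ is large and then $\tau$ is small. The lemma follows, since $D^2v(y)-D^2v(0)=D^2w(y)-D^2w(0)$.
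\end{proof}

From now on we fix $\epsilon=1/1280$, so that $\alpha_1$ and $R_*$ are universal.

\begin{theorem}\label{apriori}
Let $0<\alpha\le\alpha_1$ and $\alpha\le\gamma<1$, and assume (A$'$)(B)(C$'$). If $u\in C^{2,\alpha}_{\rm loc}(\Omega)\cap C^\gamma(\R^d)$ solves \eqref{bell}, then
\begin{equation}\label{sch}
\|u\|_{C^{2,\alpha}(\Omega')}\le C\Big(\|u\|_{C^\gamma(\R^d)}+\sup_\theta\|f_\theta\|_{C^\alpha(\Omega)}\Big)\qquad\text{for }\Omega'\Subset\Omega .
\end{equation}
The constant $C$ depends only on $\alpha,\gamma,d,\lambda,\Lambda,H$ and $\dist(\Omega',\Omega^c)$.
\end{theorem}

\begin{proof}
Let $N>0$ be the quantity in parentheses. Fix $B_\rho(x_0)\Subset\Omega$ with $\rho\le1$, and put
\[
Q=[D^2u]_{\alpha;B_\rho(x_0)},\qquad Z=\rho^{-3}N+\rho^{-2-\alpha}\sum_{k=0}^2\rho^k\|D^ku\|_{L^\infty(B_\rho(x_0))}.
\]
By interpolation, $Z\le\tau Q+C_\tau\rho^{-3}N$ for every $\tau>0$. Let $v=\chi((\cdot-x_0)/\rho)\,u$ and $w=u-v$. Then
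\[
[D^2v]_{\alpha;\R^d}\le Q+CZ,\qquad\|v\|_{C^2(\R^d)}\le CZ,\qquad\|w\|_{C^\gamma(\R^d)}\le C\rho^{-1}N .
\]

Let $x,y\in B':=B_{\rho/4}(x_0)$. We write the equation at $y$ with the operator frozen at $x$:
\begin{equation}\label{frozen}
\sup_\theta\big\{-\la L^0_\theta(x),\delta v(y)\ra+h_\theta(x,y)\big\}=0,
\end{equation}
where
\begin{align*}
h_\theta(x,y)={}&(b_\theta\cdot Du+c_\theta u+f_\theta)(y)-\int w(y+z)\,\nu_\theta(y,dz)\\
&+\la L_\theta(x),\hat\delta v(y)\ra-\la L_\theta(y),\hat\delta v(y)\ra-\int_{|z|\ge1/2}\hat\delta v(y)(z)\,\nu_\theta(x,dz).
\end{align*}
We claim that $|h_\theta(x,y)-h_\theta(x,x)|\le CZ|x-y|^\alpha$. For the local terms this follows from (A$'$). In the first integral, $w(y+\cdot)$ and $w(x+\cdot)$ vanish in $B_{\rho/4}$. So we can use \eqref{H2}, the bound $\nu_\theta(x,B^c_{\rho/4})\le16\Lambda\rho^{-2}$, and $\alpha\le\gamma$. For the difference of the two pairings we use \eqref{H1}. For the last integral we use $\|\hat\delta v(x)-\hat\delta v(y)\|_\infty\le CZ|x-y|$.

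Given $x\in B'$ and $s>0$, choose $\theta$ that attains the supremum in \eqref{frozen} for $y=x$ up to $s$. Then $L=L^0_\theta(x)\in\fL$ satisfies
\begin{equation}\label{near}
\la L,\delta v(x)-\delta v(y)\ra\le s+CZ|x-y|^\alpha\qquad\text{for all }y\in B' .
\end{equation}

Let $x_1\ne x_2$ be points of $B_{\rho/8}(x_0)$, and let $r=|x_1-x_2|$. Suppose first that $r\le\rho/(8R_*)$. Put $P=Q+C_3Z$ and
\[
V(x)=-\frac{v(x_1+rx)}{Pr^{2+\alpha}} .
\]
If $C_3$ is large enough, then $[D^2V]_{\alpha;\R^d}\le1$, and \eqref{near} with $s=Zr^\alpha$ gives \eqref{opt} for $V$, with the operators $L^r$. By Lemma \ref{EK}, $|D^2u(x_1)-D^2u(x_2)|\le\epsilon Pr^\alpha$. If instead $r>\rho/(8R_*)$, the same difference is at most $2\rho^\alpha Z\le CZr^\alpha$. After interpolation we obtain
\begin{equation}\label{loc}
[D^2u]_{\alpha;B_{\rho/8}(x_0)}\le2\epsilon[D^2u]_{\alpha;B_\rho(x_0)}+C\rho^{-3}N .
\end{equation}

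Finally, let $\Omega''=\{x:\dist(x,\Omega^c)>\frac12\dist(\Omega',\Omega^c)\}$ and
\[
\Sigma=\sup\big\{\rho^3[D^2u]_{\alpha;B_\rho(x)}:\ B_{2\rho}(x)\subset\Omega'',\ \rho\le1\big\}<\infty .
\]
For such a ball and any $y\in B_\rho(x)$, apply \eqref{loc} to $B_{\rho/2}(y)$. This gives $\rho^3[D^2u]_{\alpha;B_{\rho/16}(y)}\le16\epsilon\Sigma+CN$. Cutting a segment in $B_\rho(x)$ into $40$ equal parts, we conclude that
\[
\Sigma\le640\epsilon\Sigma+CN=\tfrac12\Sigma+CN .
\]
Thus $\Sigma\le CN$, and \eqref{sch} follows by interpolation.
\end{proof}

For existence we use the following local theorem of Safonov \cite{Saf}. There is a universal $\alpha_2>0$ with this property. Suppose that $\Omega$ satisfies the uniform exterior ball condition, that $\nu_\theta=0$, $c_\theta\ge0$ and (B) holds, and that $a_\theta,b_\theta,c_\theta,f_\theta$ are bounded in $C^\alpha(\Omega)$ for some $\alpha\le\alpha_2$. Then \eqref{bell} has a unique solution in $C^{2,\alpha}_{\rm loc}(\Omega)\cap C(\overline\Omega)$ with any given continuous boundary values. We set
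\[
\bar\alpha=\min\{\gamma_0,\alpha_1,\alpha_2\}.
\]

\begin{theorem}\label{thmD}
Let $0<\alpha\le\gamma\le\bar\alpha$. Assume (A$'$)(B)(C$'$), $c_\theta\ge0$, and the uniform exterior ball condition. For every $g\in C^\gamma(\R^d)$, equation \eqref{bell} has a unique viscosity solution with $u=g$ in $\Omega^c$. It belongs to $C^{2,\alpha}_{\rm loc}(\Omega)\cap C^\gamma(\R^d)$.
\end{theorem}

\begin{proof}
\emph{Step 1: comparison.} Fix $y_0$ with $\dist(y_0,\Omega)=1$, and put $\Psi=2-G(\cdot-y_0)$, so that $1\le\Psi\le2$. The jumps with $|z|\ge1/2$ contribute at least $-4\Lambda(G+|DG|)$ to $\la L_\theta(x),\hat\delta G\ra$. So by \eqref{gauss}, for $k$ large,
\begin{equation}\label{bar}
-\la L_\theta(x),\hat\delta\Psi(x)\ra+b_\theta\cdot D\Psi+c_\theta\Psi\ge\mu_0>0\quad\text{in }\Omega .
\end{equation}
Here $k$ and $\mu_0$ depend only on $d,\lambda,\Lambda,H,\Omega$.

Let $u$ be a classical solution and $v$ a viscosity solution, both equal to $g$ in $\Omega^c$, and let $s>0$. If $v-u-s\Psi$ had a positive maximum $m$, then $u+s\Psi+m$ would touch $v$ from above at some $x\in\Omega$. But $\mathcal I[x,u+s\Psi+m]\ge s\mu_0>0$, a contradiction. Hence $v\le u$, and symmetrically $v\ge u$. Comparing with $\pm(\|g\|_\infty+s\Psi)$ in the same way gives
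\begin{equation}\label{sup}
\|v\|_\infty\le\|g\|_\infty+2\mu_0^{-1}\sup\|f_\theta\|_\infty .
\end{equation}
It remains to construct a classical solution.

\emph{Step 2: approximation.} The small jumps cannot be discarded as in \cite{MZ}. We move them into the diffusion, a device familiar from simulation \cite{AR}. For $0<t\le1/2$ let $L^t_\theta(x)$ denote, in this proof only, the pair
\[
a^t_\theta=a_\theta+\tfrac12\int\chi(z/t)\,z\otimes z\,d\nu_\theta,\qquad\nu^t_\theta=(1-\chi(z/t))\,\nu_\theta .
\]
Condition (B) is preserved. Moreover $\la L^t_\theta(x),\psi\ra=\la L_\theta(x),\psi^t\ra$, where
\[
\psi^t(z)=\psi(z)-\chi(z/t)\big(\psi(z)-\tfrac12D^2\psi(0)z\cdot z\big).
\]
We have $\|\psi^t\|_{C^2}\le C\|\psi\|_{C^2}$ if $\psi(0)=0$ and $D\psi(0)=0$. We also have $\|\psi^t\|_{C^\gamma}\le C\|\psi\|_{C^\gamma}$ if $\psi$ vanishes near $0$, because then $|\psi|\le[\psi]_\gamma t^\gamma$ in $B_t$. So (C$'$) holds for $L_\theta^t$ with a constant independent of $t$. Finally,
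\begin{equation}\label{cons}
|\la L^t_\theta(x),\psi\ra-\la L_\theta(x),\psi\ra|\le\Lambda t^\alpha[D^2\psi]_{\alpha;B_t}.
\end{equation}

\emph{Step 3: solving the approximate problem.} The measures $\nu_\theta^t$ have uniformly bounded mass. So the approximate equation reads $\sup_\theta\{\mathcal L_\theta u-J_\theta u+f_\theta\}=0$, where
\begin{gather*}
\mathcal L_\theta u=-\tr a^t_\theta D^2u+\Big(b_\theta+\int\chi(z)z\,d\nu^t_\theta\Big)\cdot Du+\Big(c_\theta+\int d\nu^t_\theta\Big)u,\\
J_\theta u(x)=\int u(x+z)\,\nu^t_\theta(x,dz).
\end{gather*}
By \eqref{H1}, the coefficients of $\mathcal L_\theta$ are bounded in $C^\alpha(\Omega)$. By \eqref{H2}, so are the functions $J_\theta w$ for each $w\in C^\gamma(\R^d)$. Let $\Phi w$ be Safonov's solution of
\[
\sup_\theta\{\mathcal L_\theta v-J_\theta w+f_\theta\}=0\ \text{ in }\Omega,\qquad v=g\ \text{ in }\Omega^c .
\]
Corollary \ref{corH}(b), applied to this local equation, bounds $\|\Phi w\|_{C^\gamma(\R^d)}$ in terms of $t$, the data, $\|w\|_\infty$ and $\|\Phi w\|_\infty$.

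By \eqref{bar} for $L_\theta^t$, we have $\mathcal L_\theta\Psi\ge J_\theta\Psi+\mu_0$. Since $0\le J_\theta\Psi\le C_t$, there is $q<1$ with $J_\theta\Psi\le q\mathcal L_\theta\Psi$ for all $\theta$. If $|w-w'|\le s\Psi$, then $|J_\theta w-J_\theta w'|\le qs\mathcal L_\theta\Psi$. The classical maximum principle then gives $|\Phi w-\Phi w'|\le qs\Psi$. Thus the iterates $\Phi^ng$ converge uniformly and stay bounded in $C^\gamma(\R^d)$. Their limit $u^{(t)}$ is a fixed point of $\Phi$. It is therefore a solution of the approximate problem in $C^{2,\alpha}_{\rm loc}(\Omega)\cap C^\gamma(\R^d)$.

\emph{Step 4: the limit.} By \eqref{sup}, Corollary \ref{corH}(b) and Theorem \ref{apriori}, the $u^{(t)}$ are bounded in $C^\gamma(\R^d)$ and in $C^{2,\alpha}_{\rm loc}(\Omega)$, uniformly in $t$. Along a sequence $t\to0$ they converge to some $u$, uniformly in $\R^d$ and in $C^2_{\rm loc}(\Omega)$. By (B) and \eqref{cons}, for each $x\in\Omega$,
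\[
\la L^t_\theta(x),\hat\delta u^{(t)}(x)\ra\to\la L_\theta(x),\hat\delta u(x)\ra\quad\text{uniformly in }\theta .
\]
So $u$ solves \eqref{bell} classically.
\end{proof}

\begin{theorem}\label{thmC2}
Let $0<\alpha\le\gamma\le\bar\alpha$, and assume (A$'$)(B)(C$'$). Every viscosity solution $u\in C^\gamma(\R^d)$ of \eqref{bell} belongs to $C^{2,\alpha}_{\rm loc}(\Omega)$ and satisfies \eqref{sch}.
\end{theorem}

\begin{proof}
Replace $c_\theta$ by $0$ and $f_\theta$ by $f_\theta+c_\theta u$. Apply Theorem \ref{thmD}, with $g=u$, in each ball compactly contained in $\Omega$. This shows that $u\in C^{2,\alpha}_{\rm loc}(\Omega)$, and Theorem \ref{apriori} gives the estimate.
\end{proof}

We can now complete the proof of Theorem \ref{T1}.

\begin{theorem}\label{thmall}
If $\mathcal B$ is a singleton, Theorem \ref{thmC1} holds for every $\alpha\in(0,1)$.
\end{theorem}

\begin{proof}
The restriction $\alpha<\gamma_0$ was used only in Lemma \ref{liou}. So it suffices to show that the limit $u$ in Lemma \ref{comp} is affine when $F_k(x,\psi)=\sup_\theta\{-\la L_{k,\theta}(x),\psi\ra\}$.

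Every sequence $(a_k,\nu_k)$ in $\fL$ has a subsequence that converges on $\cX_0$ to some $(a,\nu)\in\fL$. Indeed, let $\nu$ be a vague limit of the $\nu_k$ in $\R^d\setminus\{0\}$, and define $a$, along a further subsequence, by
\[
a+\tfrac12\int\chi\,z\otimes z\,d\nu=\lim_k\Big(a_k+\tfrac12\int\chi\,z\otimes z\,d\nu_k\Big).
\]
Fatou's lemma gives $(a,\nu)\in\fL$. The convergence holds on the dense subspace described in Section \ref{s2}, hence on all of $\cX_0$. Let $\mathcal F\subset\fL$ be the set of all such limits of sequences $L_{k_j,\theta_j}(0)$ with $k_j\to\infty$. Then
\[
\sup_{L\in\mathcal F}\{-\la L,\psi\ra\}=\limsup_kF_k(0,\psi)\qquad\text{for }\psi\in\cX_0 .
\]

For $R\ge1$ put $u_R=R^{-1-\alpha}u(R\,\cdot)$, $v=\chi(\cdot/6)u_R$ and $w=u_R-v$. Note that $w=0$ in $B_3$. By Lemma \ref{comp}(b), $v$ is a viscosity solution in $B_2$ of
\[
\sup_{L\in\mathcal F}\{-\la L^R,\delta v(x)\ra+f_L(x)\}=0,\qquad f_L(x)=-\la L^R,w(x+\cdot)\ra .
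\]
This has the form \eqref{bell}, with constant $a$ and $\nu$ and a constant drift of size at most $2\Lambda$. By the growth bound and Lemma \ref{comp}(a),
\[
\|v\|_{C^{\bar\alpha}(\R^d)}\le C,\qquad\|w(\cdot+z)\|_{C^{\bar\alpha}(B_2)}\le C|z|^2,
\]
with $C$ independent of $R$. Hence $\|f_L\|_{C^{\bar\alpha}(B_2)}\le C$. Theorem \ref{thmC2} gives $|D^2u_R|\le C$ in $B_1$, that is, $|D^2u|\le CR^{\alpha-1}$ in $B_R$. Letting $R\to\infty$ finishes the proof.
\end{proof}

\section{Examples}\label{s7}

All the examples have $d=1$ and $\lambda=1$. In the first three the jumps have size at most $1/2$, and $u$ is understood to be cut off smoothly outside $(-2,2)$.

\begin{example}[The exponent in Theorem \ref{T2} must be small]
Let $\alpha\in(0,1)$ and $u(x)=|x|^{2+\alpha}$. Consider
\begin{equation}\label{ex1}
\sup_{0<|\theta|\le1/2}\Big\{-u''(x)-m\frac{\delta u(x)(\theta)}{\theta^2}+m|\theta|^\alpha\Big\}=0 .
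\end{equation}
For each $\theta$ the coefficients and $f_\theta=m|\theta|^\alpha$ are constant, and (B) holds with $\Lambda=2+m$. The expression in braces vanishes at $x=0$. For $x\ne0$ it equals
\[
|x|^\alpha\big(mh(\theta/x)-(2+\alpha)(1+\alpha)\big),\qquad h(t)=\frac{|t|^{2+\alpha}-|1+t|^{2+\alpha}+1+(2+\alpha)t}{t^2}.
\]
The function $h$ has a negative limit at $0$, tends to $0$ at infinity, and satisfies $h(-2)=2^\alpha-1-\alpha/2\ge\alpha/6$. So it attains a maximum $h^*\ge\alpha/6$ at some $t^*\ne0$. Take
\[
m=(2+\alpha)(1+\alpha)/h^*\le36/\alpha .
\]
Then $u$ solves \eqref{ex1} for $|x|<\min\{1,1/(2|t^*|)\}$, but $u\notin C^{2,\beta}$ for $\beta>\alpha$. Hence, for $\Lambda>38$, no exponent larger than $38/\Lambda$ is possible in Theorem \ref{T2}. For comparison, local convex equations in the plane can fail to have $C^{2,1-\varepsilon}$ solutions for small $\varepsilon$, by a recent example of Fern\'andez-Real \cite{FR}.
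\end{example}

\begin{example}[Condition (C) cannot be dropped]
Let $\beta\in(0,1)$ and $u(x)=\operatorname{sgn}(x)|x|^\beta$. Fix $t>1$ so large that $k:=\beta t-1-(t-1)^\beta>0$, and put $m=\beta(1-\beta)t^2/k$. Since $\delta u(x)(-tx)=ku(x)$, we have
\[
u''(x)+m\frac{\delta u(x)(-tx)}{(tx)^2}=0\qquad\text{for }0<|x|<\frac1{2t}.
\]
At $x=0$ take $a=1+m/2$ and $\nu=0$. No test function touches $u$ at $0$. So $u$ is a viscosity solution of a linear equation satisfying (A)(B), and it is not Lipschitz. This happens even though
\[
\la L(x),\psi\ra=\psi''(0)+m\int_0^1(1-s)\psi''(-stx)\,ds
\]
is Lipschitz in $x$ for each fixed $\psi\in\cX\cap C^3_b(\R)$.
\end{example}

\begin{example}[No Lipschitz bound at the boundary]
Let $\beta\in(0,1)$ and $u(x)=-(x^+)^\beta$. For $x>0$, the maximum of $-\delta u(x)(\theta)/\theta^2$ is $\beta^2x^{\beta-2}/4$, and it is attained at $\theta=-2x/\beta$. With $m=4(1-\beta)/\beta$ we therefore have
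\[
\sup_{0<|\theta|\le1/2}\Big\{-u''(x)-m\frac{\delta u(x)(\theta)}{\theta^2}\Big\}=0\qquad\text{in }\Omega=(0,\beta/4).
\]
The exterior data are smooth, yet $u$ is only $C^\beta$ at $0$, where $\beta=4/(4+m)$. So the exponent $\gamma$ in Theorem \ref{thmD} must also be small when $\Lambda/\lambda$ is large. Under \eqref{dom}, solutions with zero exterior data in $C^{1,1}$ domains are globally Lipschitz \cite[Theorem 1.1]{MS}.
\end{example}

\begin{example}[The global H\"older norm is needed]
If $u''(x)+u(x+2)-u(x)=0$ in $(-\frac12,\frac12)$, then $u\in C^{2,\alpha}$ near $0$ only if $u\in C^\alpha$ near $2$. This phenomenon is well known for rough kernels; see \cite{Se2}.
\end{example}

\begin{thebibliography}{99}

\bibitem{ABP} \'A. Arroyo, P. Blanc and M. Parviainen, \emph{H\"older regularity for stochastic processes with bounded and measurable increments}, Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire 40 (2023).

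\bibitem{AR} S. Asmussen and J. Rosi\'nski, \emph{Approximations of small jumps of L\'evy processes with a view towards simulation}, J. Appl. Probab. 38 (2001).

\bibitem{CC} L. Caffarelli and X. Cabr\'e, \emph{Fully nonlinear elliptic equations}, AMS Colloquium Publications 43, 1995.

\bibitem{CS1} L. Caffarelli and L. Silvestre, \emph{Regularity theory for fully nonlinear integro-differential equations}, Comm. Pure Appl. Math. 62 (2009).

\bibitem{CS2} L. Caffarelli and L. Silvestre, \emph{Regularity results for nonlocal equations by approximation}, Arch. Ration. Mech. Anal. 200 (2011).

\bibitem{CS3} L. Caffarelli and L. Silvestre, \emph{The Evans--Krylov theorem for nonlocal fully nonlinear equations}, Ann. of Math. 174 (2011).

\bibitem{CM} Z.-Q. Chen and X. Meng, \emph{Harnack inequalities and H\"older regularities for non-local operators with diffusive components}, arXiv:2612.12972.

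\bibitem{CIL} M. G. Crandall, H. Ishii and P.-L. Lions, \emph{User's guide to viscosity solutions of second order partial differential equations}, Bull. Amer. Math. Soc. 27 (1992).

\bibitem{FR} X. Fern\'andez-Real, \emph{Bellman equations with sub-Lipschitz Hessians}, arXiv:2607.11618.

\bibitem{GS} N. Guillen and R. W. Schwab, \emph{Min-max formulas for nonlocal elliptic operators}, Calc. Var. Partial Differential Equations 58 (2019).

\bibitem{IS} C. Imbert and L. Silvestre, \emph{Estimates on elliptic equations that hold only where the gradient is large}, J. Eur. Math. Soc. 18 (2016).

\bibitem{JX} T. Jin and J. Xiong, \emph{Schauder estimates for nonlocal fully nonlinear equations}, Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire 33 (2016).

\bibitem{Kr} D. Kriventsov, \emph{$C^{1,\alpha}$ interior regularity for nonlinear nonlocal elliptic equations with rough kernels}, Comm. Partial Differential Equations 38 (2013).

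\bibitem{MS} M. Modasiya and A. Sen, \emph{Fine boundary regularity for fully nonlinear mixed local-nonlocal problems}, arXiv:2301.02397.

\bibitem{M1} C. Mou, \emph{Existence of $C^\alpha$ solutions to integro-PDEs}, Calc. Var. Partial Differential Equations 58 (2019).

\bibitem{M2} C. Mou, \emph{Remarks on Schauder estimates and existence of classical solutions for a class of uniformly parabolic Hamilton--Jacobi--Bellman integro-PDEs}, J. Dynam. Differential Equations 31 (2019).

\bibitem{MZ} C. Mou and Y. P. Zhang, \emph{Regularity theory for second order integro-PDEs}, Potential Anal. 54 (2021); arXiv:1809.05589.

\bibitem{Saf} M. V. Safonov, \emph{On the classical solution of nonlinear elliptic equations of second order}, Math. USSR-Izv. 33 (1989).

\bibitem{Sav} O. Savin, \emph{Small perturbation solutions for elliptic equations}, Comm. Partial Differential Equations 32 (2007).

\bibitem{Se1} J. Serra, \emph{Regularity for fully nonlinear nonlocal parabolic equations with rough kernels}, Calc. Var. Partial Differential Equations 54 (2015).

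\bibitem{Se2} J. Serra, \emph{$C^{\sigma+\alpha}$ regularity for concave nonlocal fully nonlinear elliptic equations with rough kernels}, Calc. Var. Partial Differential Equations 54 (2015).

\end{thebibliography}

\end{document}
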